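\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}

\title[The sharp weight under the weak null condition]
{The sharp spatial weight for systems of quasi-linear wave equations in $3$D satisfying the weak null condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hidano and Zha proved global existence for a system of quasi-linear wave equations in three space dimensions with the weak null condition. They measure the data by an $H^4\times H^3$ type norm built from translations, rotations, and one factor $r\pa_r$. We show that $r\pa_r$ can be replaced by $(\log r/\log\log r)^2\pa_r$, with no extra regularity, and for hierarchical systems with any number of levels. This weight is optimal: for every nondecreasing weight that is not eventually bounded below by a positive multiple of it, one of the systems of Hidano and Zha has arbitrarily small, smooth, radial data whose solution blows up in finite time.
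\end{abstract}

\maketitle

\section{Introduction}

This paper concerns small solutions $u=(u_1,\dots,u_N)$ of the system
\begin{equation}\label{sys}
\Box u_i+\sum_{j=1}^N G_{ij}^{\alpha\beta\gamma}(\pa_\gamma u_j)(\pa^2_{\alpha\beta}u_i)
+\sum_{j,q=1}^N H_{ijq}^{\alpha\beta}(\pa_\alpha u_j)(\pa_\beta u_q)=0
\end{equation}
in $[0,\infty)\times\R^3$, with data $(u,\pa_tu)=(f,g)$ at $t=0$. We write $\Box=\pa_t^2-\Delta$, $\pa_0=\pa_t$, $\pa=(\pa_0,\dots,\pa_3)$ and $r=|x|$. Repeated Greek indices are summed from $0$ to $3$. The coefficients are real constants, and $G_{ij}^{\alpha\beta\gamma}=G_{ij}^{\beta\alpha\gamma}$. A family $\{G^{\alpha\beta\gamma}\}$ or $\{H^{\alpha\beta}\}$ is called \emph{null} if $G^{\alpha\beta\gamma}\xi_\alpha\xi_\beta\xi_\gamma$ or $H^{\alpha\beta}\xi_\alpha\xi_\beta$ vanishes whenever $\xi_0^2=\xi_1^2+\xi_2^2+\xi_3^2$. Our assumption is that there are nonnegative integers $n_1,\dots,n_N$ such that
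\begin{equation}\tag{H}\label{H}
\begin{cases}
G_{ij}\text{ is null unless }n_j=0<n_i,\\
H_{ijq}\text{ is null unless }n_i>0\text{ and }n_j+n_q\le n_i.
\end{cases}
\end{equation}
This is a hierarchical form of the weak null condition of Lindblad and Rodnianski \cite{LR}. Such hierarchies go back to Alinhac \cite{Al2006} and Keir \cite{Keir}. Keir's semi-linear hierarchy is obtained by giving $n_i$ the values $0,1,2,4,8,\dots$ on successive levels.

We ask how fast the data must decay. Let $\Omega_{ij}=x_i\pa_j-x_j\pa_i$ and
\[
\Omega=(\Omega_{12},\Omega_{13},\Omega_{23}),\qquad \bar Z=(\nabla,\Omega),\qquad Z=(\pa,\Omega).
\]
For a nondecreasing function $W:[0,\infty)\to[0,\infty)$, put
\begin{equation}\label{DW}
D_W(f,g):=\sum_{|a|\le3}\|\bar Z^a(\nabla f,g)\|_{L^2(\R^3)}
+\sum_{|a|\le2}\|W(r)\pa_r\bar Z^a(\nabla f,g)\|_{L^2(\R^3)}.
\end{equation}
For two unknowns with $n_1=0$ and $n_2=1$, global existence for small, compactly supported data is due to Hidano and Yokoyama \cite{HY1}. Hidano and Zha removed the support assumption and lowered the weight.

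\begin{theorem}[{\cite[Theorem 1.2]{HZ}}]\label{thm:HZ}
Suppose that $N=2$ and that \eqref{H} holds with $n_1=0$, $n_2=1$. Let $W(r)=r$. If $f\in L^6(\R^3)$ and $D_W(f,g)$ is sufficiently small, then \eqref{sys} has a unique global solution.
\end{theorem}

\begin{remark}
In \cite{HZ} the norm is written in terms of $x\cdot\nabla$, and it is equivalent to the one above. That paper also bounds norms of the solution containing one scaling operator $S=t\pa_t+r\pa_r$. For the data considered below, those norms can be infinite at $t=0$.
\end{remark}

Our main result replaces the weight $r$ by the square of the increasing function
\begin{equation}\label{ell}
\ell(r):=\frac{\log(16+r)}{\log\log(16+r)}.
\end{equation}

\begin{theorem}\label{thm:main}
Suppose \eqref{H}, and let $0<\nu\le1/100$. There exist $\varepsilon,C>0$ such that, if $f\in L^6(\R^3)$ and $D_{\ell^2}(f,g)\le\varepsilon$, then the Cauchy problem for \eqref{sys} has a unique solution $u\in C^2([0,\infty)\times\R^3)$. For almost every $t>0$ it satisfies
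\begin{equation}\label{mainest}
\begin{split}
&\sum_{|a|\le3}\Bigl(\sum_{n_i=0}\|\pa Z^au_i(t)\|_{L^2}
+(1+t)^{-2\nu}\sum_{n_i>0}\|\pa Z^au_i(t)\|_{L^2}\Bigr)\\
&\qquad+\sum_{|a|\le1}\|(1+r)^{1-\nu}\pa Z^au(t)\|_{L^\infty}\le CD_{\ell^2}(f,g).
\end{split}
\end{equation}
\end{theorem}

The weight cannot be lowered any further. To see this, consider
\begin{equation}\label{model}
\Box u_1=0,\qquad
\Box u_2=(\pa_tu_1)(\pa_tu_2)+(\pa_tu_2)^2-|\nabla u_2|^2,
\end{equation}
which is one of the systems in Theorem \ref{thm:HZ}.

\begin{theorem}\label{thm:blow}
Let $W\ge0$ be nondecreasing with $\liminf_{r\to\infty}W(r)/\ell(r)^2=0$. For every $\varepsilon>0$ there is a radial $g\in C_0^\infty(\R^3;\R^2)$ with $D_W(0,g)\le\varepsilon$ such that \eqref{model} has no solution in $C^2([0,\infty)\times\R^3)$ with data $(0,g)$.
\end{theorem}

If the lower limit is positive, then $D_{\ell^2}\le CD_W$. The two theorems therefore classify all weights.

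\begin{corollary}\label{cor}
For a nondecreasing $W\ge0$, the following are equivalent.

\noindent{\rm(i)} Each system satisfying \eqref{H} has a global $C^2$ solution whenever $f\in L^6(\R^3)$ and $D_W(f,g)$ is sufficiently small.

\noindent{\rm(ii)} $\displaystyle\liminf_{r\to\infty}W(r)\Bigl(\frac{\log\log r}{\log r}\Bigr)^2>0$.
\end{corollary}

In particular, Theorem \ref{thm:main} contains Theorem \ref{thm:HZ} as stated above. It admits small multiples of $g_i(x)=\langle x\rangle^{-d}\sin\langle x\rangle$ for all $d>3/2$, which is the whole range of finite energy. The range obtained in \cite{HZ} is $d>5/2$.

Let us compare these results with other work. Keir \cite{Keir} treats hierarchical weak null systems, including metrics that depend on $u$ itself, which we do not consider. His data are small in $r^p$-weighted energies of high order. See also Metcalfe and Stewart \cite{MSt} for a semi-linear system.

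More is known under the standard null condition. Hidano and Yokoyama \cite{HY2} lowered the weight for $H^4\times H^3$ data. Facci and Metcalfe \cite{FM} commute only with $Z$ and use $r^p$-weighted estimates with any small $p>0$. For the potential flow of a Chaplygin gas, Gao and Yin \cite{GY} need only a weight slightly larger than $\langle x\rangle$. Zhang and Zhou \cite{ZZ} recently removed radial weights altogether for the scalar equation with null quasi-linear terms. They assume angular regularity and $H^s$ regularity with $s>7/2$. Theorem \ref{thm:blow} shows that no such unweighted theorem holds for the class \eqref{H}. We know of no earlier global existence theorem for this class with a logarithmic weight, and of no earlier necessary condition on the weight.

The threshold comes from \emph{incoming} waves. If $D_W\le\varepsilon$, an incoming pulse that starts at $r=R$ can have $r|\pa u|$ of size $\eta=\varepsilon W(R)^{-1/2}$. On its way to the origin, the term $(\pa_tu_1)(\pa_tu_2)$ amplifies $u_2$ by a factor $R^{c\eta}$. The resulting size $\eta R^{c\eta}$ stays small if $\eta$ is a small multiple of $1/\ell(R)$, and it is large if $\eta$ is a large multiple.

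The proof of Theorem \ref{thm:main} uses neither $S$ nor the Lorentz boosts. Its main new ingredient is the weight $m$ in \eqref{weights}. This weight absorbs the amplification just described, and it costs only a small power of $\ell(t+r)$. We combine it with several known ideas.
\begin{itemize}
\item Decay in $r$ and local energy estimates replace decay in $t$, as in Keel, Smith and Sogge \cite{KSS} and Metcalfe and Sogge \cite{MS}.
\item Our multiplier is a variant of that of Rodnianski \cite[Appendix]{Ster}. It acts on $ru$ as in Dafermos and Rodnianski \cite{DR}, and its energy degenerates at a rate depending on the level, as in Keir \cite{Keir}.
\item Null forms are handled by a bilinear $L^2$ estimate in the spirit of Klainerman and Machedon \cite{KM}. Zhang and Zhou \cite{ZZ} have already used such estimates in place of decay in time, deriving them from a div-curl lemma. We derive ours from the ghost weight method of Alinhac \cite{Al2001}, with weights built from the solution, on both outgoing and incoming cones.
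\end{itemize}

Section 2 contains the algebraic and linear estimates, and Section 3 the bounds for the factors carrying few derivatives. The energy estimate is proved in Section 4, up to a bilinear term that is bounded in Section 5. Theorems \ref{thm:main} and \ref{thm:blow} are proved in Sections 6 and 7.

\section{Preliminaries}

Constants implicit in $\lesssim$ and $O(\cdot)$ may depend on the system, on the $n_i$ and on $\nu$. They never depend on the time $T$ or on the data. We set $S_T=[0,T]\times\R^3$, $\omega=x/r$ and $\rho=1+r$. The norms $L^p_\omega$ and $H^1_\omega$ are taken over $\omega\in S^2$ at fixed $(t,r)$. The norms $L^2_r$ and $L^2_{t,r}$ refer to the measures $dr$ on $(0,\infty)$ and $dr\,dt$ on $(0,T)\times(0,\infty)$.

By $\Gamma$ we denote a product of fields from $Z$, in any order, and by $|\Gamma|$ the number of its factors. Each $\Gamma$ commutes with $\Box$. Let $\cZ_0$ be the set of all $\Gamma$ with $|\Gamma|\le3$. Let $\cZ_1\subset\cZ_0$ consist of those products in which at least one factor is a translation $\pa_\alpha$.

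The following fact is standard; see \cite[p.\,91]{Al2010} or \cite[Lemma 2.1]{HZ}.

\begin{lemma}\label{lem:comm}
Let $\mathsf Q(\phi,\psi)$ be $G^{\alpha\beta\gamma}(\pa_\gamma\phi)(\pa^2_{\alpha\beta}\psi)$ or $H^{\alpha\beta}(\pa_\alpha\phi)(\pa_\beta\psi)$, and let $V$ be one of the fields in $Z$. Then
\[
V\mathsf Q(\phi,\psi)=\mathsf Q(V\phi,\psi)+\mathsf Q(\phi,V\psi)+\tilde{\mathsf Q}(\phi,\psi),
\]
where $\tilde{\mathsf Q}$ is a form of the same type. It is null if $\mathsf Q$ is null, and it vanishes if $V$ is a translation.
\end{lemma}

With $L_\pm=\pa_t\pm\pa_r$, define
\[
Y_\pm\phi:=r^{-1}L_\pm(r\phi),\quad Y_0\phi:=r^{-1}(\phi,\Omega\phi),\quad
|Y\phi|:=|Y_+\phi|+|Y_-\phi|+|Y_0\phi|.
\]
Then $|Y\phi|$ is comparable to $|\pa\phi|+|\phi|/r$. The rotations commute with $Y_\pm$, and $|\Omega Y_0\phi|\lesssim|Y_0\Omega\phi|$. Writing $\Delta_\omega=\sum_{i<j}\Omega_{ij}^2$, we have
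\begin{align}
L_\mp(rY_\pm\phi)&=r\Box\phi+r^{-1}\Delta_\omega\phi,\label{transport}\\
\pa_r(rY_\pm\phi)&=\sum_{j=1}^3\omega_j\,rY_\pm\pa_j\phi+L_\pm\phi.\label{radial}
\end{align}
We split products of derivatives into the parts
\[
Q_\pm(\phi,\psi):=|Y_\pm\phi||Y_\pm\psi|,\qquad
Q_*(\phi,\psi):=\sum_{(\sigma,\tau)\ne(+,+),(-,-)}|Y_\sigma\phi||Y_\tau\psi|,
\]
where $\sigma,\tau\in\{+,-,0\}$. When an argument is a gradient, we sum over its components.

\begin{lemma}\label{lem:null}
Let $G$ and $H$ be constant coefficients, with no symmetry assumed. In each line below, let $\iota=0$ if the coefficients are null and $\iota=1$ otherwise. Then
\begin{align}
|H^{\alpha\beta}(\pa_\alpha\phi)(\pa_\beta\psi)|&\lesssim(Q_*+\iota Q_++\iota Q_-)(\phi,\psi),\label{null1}\\
|G^{\alpha\beta\gamma}(\pa_\gamma\phi)(\pa^2_{\alpha\beta}\psi)|&\lesssim(Q_*+\iota Q_++\iota Q_-)(\phi,\pa\psi),\label{null2}\\
|G^{\alpha\beta\gamma}(L_\pm\pa_\gamma\phi)(\pa_\alpha\psi)(\pa_\beta\psi)|
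&\lesssim Q_*(\pa\phi,\psi)|Y\psi|+\iota Q_\pm(\pa\phi,\psi)|Y_\pm\psi|.\label{null3}
\end{align}
\end{lemma}

\begin{proof}
Put $\xi^\pm=(1,\pm\omega)$ and $E_\pm\psi=|Y_\mp\psi|+|Y_0\psi|$. We have
\begin{equation}\label{frame}
\pa_\alpha\phi=\tfrac12\xi^+_\alpha Y_+\phi+\tfrac12\xi^-_\alpha Y_-\phi+O(|Y_0\phi|).
\end{equation}
This gives the first of the following formulas, for either sign. The other two follow by applying the first twice.
\begin{align*}
\pa_\alpha\psi&=\tfrac12\xi_\alpha^\pm Y_\pm\psi+O(E_\pm\psi)=\xi^\pm_\alpha\pa_t\psi+O(E_\pm\psi),\\
\pa^2_{\alpha\beta}\psi&=\tfrac12\xi^\pm_\alpha\xi^\pm_\beta Y_\pm\pa_t\psi+O(E_\pm\pa\psi),\\
Y_\pm\pa_\gamma\phi&=\xi^\pm_\gamma Y_\pm\pa_t\phi+O(E_\pm\pa\phi).
\end{align*}
For \eqref{null1} and \eqref{null2}, use \eqref{frame} for $\phi$. In the term containing $Y_\pm\phi$, expand the derivative of $\psi$ with the same sign. For \eqref{null3}, first write $L_\pm\pa_\gamma\phi=Y_\pm\pa_\gamma\phi+O(|Y_0\pa\phi|)$, then expand both derivatives of $\psi$, and finally expand $Y_\pm\pa_\gamma\phi$. In each case the errors are bounded by the term with $Q_*$. The main terms carry the factor $H^{\alpha\beta}\xi^\pm_\alpha\xi^\pm_\beta$ or $G^{\alpha\beta\gamma}\xi^\pm_\alpha\xi^\pm_\beta\xi^\pm_\gamma$, which is zero when $\iota=0$.
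\end{proof}

The next lemma is a form of the trace inequality of Sideris \cite[(3.19)]{Sid}. We apply it along radii and also along light cones.

\begin{lemma}\label{lem:trace}
For smooth $F$ on $[s_0,s_1]\times S^2$,
\[
\Bigl|\|F(s_0)\|_{L^4_\omega}^2-\|F(s_1)\|_{L^4_\omega}^2\Bigr|
\lesssim\int_{s_0}^{s_1}\|F\|_{H^1_\omega}\|\pa_sF\|_{L^2_\omega}\,ds.
\]
\end{lemma}

\begin{proof}
The embedding $W^{1,1}(S^2)\subset L^2(S^2)$, applied to $|F|^3$, gives $\|F\|_{L^6_\omega}^3\lesssim\|F\|^2_{L^4_\omega}\|F\|_{H^1_\omega}$. Hence
\[
\bigl|\pa_s\|F\|_{L^4_\omega}^4\bigr|\lesssim\|F\|^2_{L^4_\omega}\|F\|_{H^1_\omega}\|\pa_sF\|_{L^2_\omega}.
\]
Divide by $(\|F\|_{L^4_\omega}^4+\epsilon)^{1/2}$, integrate, and let $\epsilon\to0$.
\end{proof}

We now introduce the weights. Fix
\[
\bar n=\max\{1,n_1,\dots,n_N\},\qquad\delta=\nu/(\bar n+1),\qquad\theta=\delta/8,
\]
and define
\begin{equation}\label{weights}
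\lambda:=\ell(t+r+e^{1/\theta}),\qquad
m:=\Bigl(\frac{1+r}{1+t+r}\Bigr)^{\theta/\lambda},\qquad\mu:=m^{\bar n}.
\end{equation}
For integers $0\le n\le\bar n$ and $k\in\{0,1\}$, put
\[
w_{n,k}:=m^n\lambda^{2k},\qquad\kappa_{n,k}:=(n+k)\delta\le\nu.
\]
A positive function $\zeta(t,r)$ is called \emph{tempered} if $|\pa_t\zeta|+|\pa_r\zeta|\lesssim\zeta/\rho$.

\begin{lemma}\label{lem:weights}
Products of powers of $\rho$, $\lambda$ and $m$ are tempered. Moreover $\lambda\ge1$, and
\begin{gather}
\lambda^{-\nu}\le\mu\le m\le1,\label{mlower}\\
L_-w_{n,k}=-\frac{n\theta}{\lambda\rho}w_{n,k},\qquad
|L_\pm w_{n,k}|\le\frac{\kappa_{n,k}}{2\rho}w_{n,k}.\label{wder}
\end{gather}
\end{lemma}

\begin{proof}
Let $y=\log(16+t+r+e^{1/\theta})\ge1/\theta$. Then $\lambda=y/\log y\ge\sqrt y$, and
\[
L_-\lambda=0,\qquad0\le L_+\log\lambda\le\frac2{\rho y}\le\frac{2\theta}\rho.
\]
Let $v=\log((1+t+r)/\rho)$, so that $0\le v\le y$, $L_-v=1/\rho$ and $|L_+v|\le1/\rho$. We obtain
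\begin{equation}\label{keylog}
0\le-\log m=\theta v/\lambda\le\theta\log y\le2\theta\log\lambda,
\end{equation}
which gives \eqref{mlower} because $2\theta\bar n\le\nu$. Also $L_-\log m=-\theta/(\lambda\rho)$ and $|L_+\log m|\le3\theta/\rho$. Since $(3n+4k)\theta\le\kappa_{n,k}/2$, the remaining claims follow.
\end{proof}

The inequality \eqref{keylog} is where the precise form of $\ell$ matters. With $w=w_{n,k}$ and $\kappa=\kappa_{n,k}$, define
\begin{equation}\label{norm}
\begin{split}
\|\phi\|_{n,k}:={}&\sup_{0\le t\le T}\bigl(\|wY_+\phi(t)\|_{L^2(\R^3)}+\|w\rho^{-\kappa}Y\phi(t)\|_{L^2(\R^3)}\bigr)\\
&+n\|w(\lambda\rho)^{-1/2}Y_+\phi\|_{L^2(S_T)}+(n+k)\|w\rho^{-1/2-\kappa}Y\phi\|_{L^2(S_T)}.
\end{split}
\end{equation}
The corresponding multiplier is
\[
M\phi:=p_+Y_+\phi+p_-Y_-\phi,\qquad p_+:=w^2(2-\rho^{-2\kappa}),\quad p_-:=w^2\rho^{-2\kappa}.
\]

\begin{lemma}\label{lem:lin}
Let $P=\Box+h^{\alpha\beta}\pa^2_{\alpha\beta}$ with smooth $h^{\alpha\beta}=h^{\beta\alpha}$. If $\phi\in C^\infty(S_T)$ vanishes for large $r$, then
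\begin{equation}\label{lin}
\|\phi\|_{n,k}^2\lesssim\|\lambda^{2k}\pa\phi(0)\|_{L^2}^2+\sup_{0\le t\le T}\int w^2|h||Y\phi|^2dx+\iint_{S_T}K\,dx\,dt,
\end{equation}
where
\begin{equation}\label{K}
\begin{split}
K:={}&\bigl(|P\phi|+|(\pa_\alpha h^{\alpha\beta})\pa_\beta\phi|\bigr)|M\phi|\\
&+\sum_\pm p_\pm|(L_\pm h^{\alpha\beta})(\pa_\alpha\phi)(\pa_\beta\phi)|+w^2\rho^{-1}|h||Y\phi|^2.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Put $\psi=r\phi$. Multiply $r\Box\phi=L_+L_-\psi-r^{-2}\Delta_\omega\psi$ by $2rM\phi=2(p_+L_+\psi+p_-L_-\psi)$ and integrate with respect to $dr\,d\omega$. There is no boundary term at $r=0$, since $p_+=p_-$ and $(L_+\psi)^2=(L_-\psi)^2$ there. We get
\begin{equation}\label{flat}
\begin{split}
2\int\Box\phi\,M\phi\,dx
={}&\frac d{dt}\int\Bigl(p_+(Y_+\phi)^2+p_-(Y_-\phi)^2+2w^2\frac{|\Omega\phi|^2}{r^2}\Bigr)dx\\
&+\int\Bigl(c_+(Y_+\phi)^2+c_-(Y_-\phi)^2+c_0\frac{|\Omega\phi|^2}{r^2}\Bigr)dx,
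\end{split}
\end{equation}
where $c_\pm=-L_\mp p_\pm$ and $c_0=2(p_+-p_-)/r-L_+p_+-L_-p_-$. By \eqref{wder},
\[
c_+\ge\frac{2n\theta}{\lambda\rho}w^2+2\kappa w^2\rho^{-1-2\kappa},\qquad c_-\ge\kappa w^2\rho^{-1-2\kappa},
\]
and $L_+p_++L_-p_-\le6\kappa w^2/\rho$. The concavity of $s\mapsto s^{2\kappa}$ gives $1-\rho^{-2\kappa}\ge2\kappa r/\rho$. Thus $2(p_+-p_-)/r\ge8\kappa w^2/\rho$, and $c_0\ge2\kappa w^2/\rho$.

To recover $\phi/r$, let $\zeta$ be $w\rho^{-\kappa}$ or $w\rho^{-1/2-\kappa}$. By \eqref{wder}, $\zeta$ is nonincreasing in $r$, so
\[
\int_0^\infty\frac{\zeta^2\psi^2}{r^2}dr=\int_0^\infty\frac{\pa_r(\zeta^2\psi^2)}rdr\le2\int_0^\infty\frac{\zeta^2\psi\,\pa_r\psi}rdr.
\]
Since $2\pa_r\psi=r(Y_+\phi-Y_-\phi)$, this yields $\|\zeta\phi/r\|_{L^2}\le\|\zeta(Y_+\phi-Y_-\phi)\|_{L^2}$. Hence the two integrals on the right of \eqref{flat} control all the terms of \eqref{norm}.

At $t=0$ the weight $w=\lambda^{2k}$ is nondecreasing in $r$. Therefore $\int_0^\infty w^2\phi^2dr\le-2\int_0^\infty rw^2\phi\,\pa_r\phi\,dr$, and
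\begin{equation}\label{hardy0}
\|\lambda^{2k}Y\phi(0)\|_{L^2}\lesssim\|\lambda^{2k}\pa\phi(0)\|_{L^2}.
\end{equation}

It remains to treat $h$. Write $M\phi=X\phi+c\phi$, where
\[
c=2w^2(1-\rho^{-2\kappa})/r,\qquad X=X^\alpha\pa_\alpha=p_+L_++p_-L_-=2w^2\pa_t+c\,x\cdot\nabla.
\]
These coefficients are locally Lipschitz on $S_T$, with $|X^\alpha|\lesssim w^2$ and $|c|+\rho|\pa c|+|\pa X^\alpha|\lesssim w^2/\rho$. By the product rule,
\begin{align*}
h^{\alpha\beta}(\pa^2_{\alpha\beta}\phi)M\phi
={}&\pa_\alpha\Bigl(h^{\alpha\beta}(\pa_\beta\phi)M\phi-\tfrac12X^\alpha h^{\beta\gamma}(\pa_\beta\phi)(\pa_\gamma\phi)\Bigr)
-(\pa_\alpha h^{\alpha\beta})(\pa_\beta\phi)M\phi\\
&+\tfrac12(Xh^{\alpha\beta})(\pa_\alpha\phi)(\pa_\beta\phi)+O(w^2\rho^{-1}|h||Y\phi|^2).
\end{align*}
Insert $\Box\phi=P\phi-h^{\alpha\beta}\pa^2_{\alpha\beta}\phi$ in \eqref{flat}, integrate from $0$ to $t$, and take the supremum over $t\le T$. This proves \eqref{lin}.
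\end{proof}

For the same operator $P$ and any locally Lipschitz $y=y(t,r)\ge0$, we also have the usual energy identity
\begin{equation}\label{energyid}
\begin{split}
2y(P\phi)\pa_t\phi={}&\pa_\alpha(yJ^\alpha)-(\pa_ty)|\pa\phi|^2+2(\pa_ry)(\pa_t\phi)(\pa_r\phi)\\
&+O\bigl((y|\pa h|+|\pa y||h|)|\pa\phi|^2\bigr).
\end{split}
\end{equation}
Here $J$ is quadratic in $\pa\phi$, and $J^0=(1+O(|h|))|\pa\phi|^2$.

\section{Bound for the lower-order factors}

In Sections 3--5, $u$ is a smooth solution of \eqref{sys} on $S_T$ that vanishes for large $r$. The quantity to be controlled is
\begin{equation}\label{N}
\cN=\cN_T:=\sum_{i=1}^N\sum_{n=n_i}^{\bar n}\sum_{k=0}^1\sum_{\Gamma\in\cZ_k}\|\Gamma u_i\|_{n,k}.
\end{equation}
For $\sigma\in\{+,-,0\}$ we use the following functions of $(t,r)$:
\[
a_j^\sigma:=\sum_{|\Gamma|\le2}\|rY_\sigma\Gamma u_j\|_{L^4_\omega},\qquad
b_{j,k}^\sigma:=\sum_{\Gamma\in\cZ_k}\|rY_\sigma\Gamma u_j\|_{L^2_\omega},
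\]
\[
b_{j,k}:=\sum_\sigma b^\sigma_{j,k},\quad A^\sigma:=\sum_ja_j^\sigma,\quad
B^\sigma_k:=\sum_jb^\sigma_{j,k},\quad B_k:=\sum_jb_{j,k}.
\]
Note that $b^\sigma_{j,1}\le b^\sigma_{j,0}$. The terms of \eqref{N} with $n=\bar n$ give, for $k=0,1$,
\begin{equation}\label{basic}
\sup_{0\le t\le T}\|\lambda^{2k}\mu\rho^{-\nu}B_k\|_{L^2_r}+\|\lambda^{2k}\mu\rho^{-1/2-\nu}B_k\|_{L^2_{t,r}}\lesssim\cN.
\end{equation}

We call a pair $(\Gamma_1,\Gamma_2)$ \emph{$k$-admissible} if $\Gamma_2\in\cZ_k$ and either $|\Gamma_1|\le1$ or $|\Gamma_1|,|\Gamma_2|\le2$. For such a pair,
\begin{equation}\label{holder}
r^2\bigl\||Y_\sigma\Gamma_1u_j||Y_\tau\Gamma_2u_q|\bigr\|_{L^2_\omega}\lesssim a_j^\sigma b^\tau_{q,k}.
\end{equation}
In the first case this follows from $W^{1,4}(S^2)\subset L^\infty(S^2)$, applied to the first factor. In the second it follows from $H^1(S^2)\subset L^4(S^2)$, applied to the second factor. When the structure of a quadratic term is irrelevant, we bound it by
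\[
\cF_k:=\sum_{(\Gamma_1,\Gamma_2)\ k\text{-admissible}}|\pa\Gamma_1u||\pa\Gamma_2u|+|\pa u|\sum_{\Gamma\in\cZ_k}|Y\Gamma u|.
\]

\begin{proposition}\label{prop:low}
For $0\le t\le T$ and $r\ge1$,
\begin{gather}
\mu\rho^{-\nu}A^\pm+\mu\rho^{1/2-\nu}\Bigl(A^0+\sum_{|\Gamma|\le3}\|\Gamma u\|_{L^4_\omega}\Bigr)\lesssim\cN,\label{low1}\\
\lambda\mu\rho^{1-\nu}\|r\cF_k\|_{L^2_\omega}\lesssim\cN B_k.\label{low2}
\end{gather}
On all of $S_T$,
\begin{equation}\label{low3}
\lambda\mu\rho^{1-\nu}\sum_{|\Gamma|\le1}|\pa\Gamma u|\lesssim\cN.
\end{equation}
For every tempered $\zeta$ and $0\le t\le T$,
\begin{equation}\label{low4}
\|\zeta\lambda\mu\rho^{1-\nu}\cF_k(t)\|_{L^2(\R^3)}\lesssim\cN\|\zeta B_k(t)\|_{L^2_r}.
\end{equation}
\end{proposition}

\begin{proof}
Let $F$ vanish for large $r$, and put $[F]=\|\pa_rF\|_{L^2_\omega}+r^{-1}\|F\|_{L^2_\omega}$. For tempered $\zeta$ and $r_1\ge1$, Lemma \ref{lem:trace} applied to $\zeta F$ gives
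\begin{equation}\label{wtrace}
\sup_{r\ge r_1}\zeta^2\|F\|^2_{L^4_\omega}\lesssim\int_{r_1}^\infty\zeta^2\|F\|_{H^1_\omega}[F]\,dr.
\end{equation}
For each of the following three choices we have $\|F\|_{H^1_\omega}\lesssim b_{j,0}$ and, for $r\ge1$, the stated bound on $[F]$:
\begin{align}
F&=rY_\pm\Gamma u_j,\ |\Gamma|\le2:&[F]&\lesssim b^\pm_{j,1}+r^{-1}b_{j,0}\lesssim b_{j,0},\label{F1}\\
F&=\Gamma u_j,\ |\Gamma|\le3:&[F]&\lesssim r^{-1}b_{j,0},\label{F2}\\
F&=r\pa\Gamma u_j,\ |\Gamma|\le2:&[F]&\lesssim b_{j,1}.\label{F3}
\end{align}
Here \eqref{F1} comes from \eqref{radial}. The bound \eqref{F3} holds because $|\pa_rF|+|F|/r\lesssim r|Y\pa\Gamma u_j|$ and $\pa_\alpha\Gamma\in\cZ_1$.

Take $\zeta=\mu\rho^{-\nu}$ with \eqref{F1} and $\zeta=\mu\rho^{1/2-\nu}$ with \eqref{F2}. By \eqref{basic} we get \eqref{low1}, since $A^0\lesssim\sum_{|\Gamma|\le3}\|\Gamma u\|_{L^4_\omega}$. Taking $\zeta=\lambda\mu\rho^{-\nu}$ with \eqref{F3}, we get for $|\Gamma|\le2$ and $r\ge1$
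\[
\bigl(\lambda\mu\rho^{1-\nu}\|\pa\Gamma u\|_{L^4_\omega}\bigr)^2
\lesssim\|\mu\rho^{-\nu}B_0\|_{L^2_r}\|\lambda^2\mu\rho^{-\nu}B_1\|_{L^2_r}\lesssim\cN^2.
\]
The embeddings used for \eqref{holder} now give \eqref{low2}, and they give \eqref{low3} for $r\ge1$. Integrating the square of \eqref{low2} against $\zeta^2dr$ gives the part of \eqref{low4} with $r\ge1$.

On the unit ball $\mathbb B$, a tempered weight is comparable to its value at $(t,0)$. Hence \eqref{basic} with $k=1$ shows that $\lambda^2\mu\|\pa\Gamma u(t)\|_{H^1(\mathbb B)}\lesssim\cN$ for $|\Gamma|\le2$. The remaining parts of \eqref{low3} and \eqref{low4} follow from $H^2(\mathbb B)\subset L^\infty(\mathbb B)$ and $H^1(\mathbb B)\subset L^4(\mathbb B)$.
\end{proof}

The terms that violate the null condition require bounds without the loss $\mu\rho^{-\nu}$. We need them only in the outer region
\[
\cO:=\{(t,r):0\le t\le T,\ r\ge r_0(t)\},\qquad r_0(t):=\lambda(t,0)^{20}\ge1.
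\]
We have
\begin{equation}\label{regions}
\lambda\lesssim\rho^{1/20}\ \text{ in }\cO,\qquad\rho\le2\lambda^{20}\ \text{ outside }\cO.
\end{equation}
The second inequality holds because $\lambda$ increases with $r$. For the first, note that $\lambda(t,r)\le2\lambda(t,0)$ when $r\le t$, while $\lambda\lesssim\log(2+r)$ when $r\ge t$. Set
\[
z_+:=(\lambda\rho)^{-1/2},\qquad z_-:=\rho^{-1/2}.
\]

\begin{proposition}\label{prop:sharp}
For $n_j\le n\le\bar n$, put $U^+_{j,n}:=\lambda m^na_j^+$ and $U^-_{j,n}:=m^n\rho^{-n\delta}a^-_j$. Then
\begin{equation}\label{sharp1}
\sup_\cO U^\pm_{j,n}\lesssim\cN.
\end{equation}
If in addition $n\ge1$, then
\begin{equation}\label{sharp2}
\int_0^T\sup_{r\ge r_0(t)}(z_\pm U^\pm_{j,n})^2\,dt\lesssim\cN^2.
\end{equation}
\end{proposition}

\begin{proof}
We use \eqref{wtrace} and \eqref{F1} with $r_1=r_0(t)$. For $z=1$ or $z=z_-$ they give
\[
\sup_{r\ge r_0(t)}(zU^-_{j,n})^2\lesssim\|zw_{n,0}\rho^{-n\delta}b_{j,0}\|^2_{L^2_r}.
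\]
For $F=rY_+\Gamma u_j$ with $|\Gamma|\le2$ we have the more precise bound $\|F\|_{H^1_\omega}\lesssim b^+_{j,0}$. Also $\lambda^2/r\lesssim\rho^{-n\delta}$ in $\cO$, by \eqref{regions}. Thus, for $z=1$ or $z=z_+$,
\[
\sup_{r\ge r_0(t)}(zU^+_{j,n})^2\lesssim\|zw_{n,0}b^+_{j,0}\|_{L^2_r}
\Bigl(\|zw_{n,1}b^+_{j,1}\|_{L^2_r}+\|zw_{n,0}\rho^{-n\delta}b_{j,0}\|_{L^2_r}\Bigr).
\]
When $z=1$, the right-hand sides are controlled by the first line of \eqref{norm}. When $z=z_\pm$ and $n\ge1$, their time integrals are controlled by the second line, because $z_+\le z_-$.
\end{proof}

\section{Energy estimate}

Define the size of the solution at $t=0$ and the bilinear density by
\begin{align}
I&:=\sum_{k=0}^1\sum_{\Gamma\in\cZ_k}\|\lambda^{2k}\pa\Gamma u(0)\|_{L^2(\R^3)},\label{I}\\
\cB&:=A^0B_0+A^+(B_0^-+B_0^0)+A^-(B_0^++B_0^0).\label{B}
\end{align}

\begin{proposition}\label{prop:energy}
Under \eqref{H},
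\[
\cN^2\lesssim I^2+\cN^3+\cN\|\mu^2\rho^{-4\nu}\cB\|_{L^2_{t,r}(r\ge1)}.
\]
\end{proposition}

\begin{proof}
Fix $i$, $n_i\le n\le\bar n$, $k\in\{0,1\}$ and $\Gamma\in\cZ_k$. We apply Lemma \ref{lem:lin} with
\begin{equation}\label{choice}
\phi=\Gamma u_i,\qquad h^{\alpha\beta}=\sum_jG_{ij}^{\alpha\beta\gamma}\pa_\gamma u_j.
\end{equation}
Since $\lambda\mu\ge1$, \eqref{low3} gives
\begin{equation}\label{hbound}
|h|+|\pa h|\lesssim\cN\rho^{-1+\nu}.
\end{equation}
As $\rho^{-1+\nu}\le\rho^{-2\kappa}$, the second term on the right of \eqref{lin} is $O(\cN^3)$. We must estimate the integral of $K$.

\smallskip
\noindent{\bf Structure of $P\phi$.}
By Lemma \ref{lem:comm}, $P\phi$ is a finite sum of terms
\[
\tilde G^{\alpha\beta\gamma}(\pa_\gamma\Gamma'u_j)(\pa^2_{\alpha\beta}\Gamma''u_i)\quad(|\Gamma''|\le2),\qquad
\tilde H^{\alpha\beta}(\pa_\alpha\Gamma'u_j)(\pa_\beta\Gamma''u_q).
\]
Here $\Gamma'$ and $\Gamma''$ are formed from disjoint sets of factors of $\Gamma$, and together they contain every translation in $\Gamma$. The family $\tilde G$ is null if $G_{ij}$ is, and $\tilde H$ is null if $H_{ijq}$ is.

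Each such term corresponds to a $k$-admissible pair. For a term of the first kind, take $(\Gamma',\pa\Gamma'')$ if $|\Gamma'|\le2$, and $(\pa,\Gamma)$ if $|\Gamma'|=3$. For a term of the second kind, take $(1,\Gamma)$ if $\Gamma'$ or $\Gamma''$ has three factors. Otherwise, order $\Gamma',\Gamma''$ so that the second belongs to $\cZ_k$. The terms containing $(\pa h)(\pa\phi)$ correspond to the pair $(\pa,\Gamma)$. Consequently
\begin{equation}\label{crude}
|P\phi|+|\pa h||\pa\phi|+|h||Y\phi|\lesssim\cF_k,\qquad K\lesssim\lambda^{4k}\cF_k|Y\phi|.
\end{equation}

\smallskip
\noindent{\bf Estimate outside $\cO$.}
Let $\zeta=\lambda^{2k}\mu\rho^{-1/2-\nu}$. By \eqref{mlower} and \eqref{regions}, outside $\cO$ we have
\[
\zeta^2\lambda\mu\rho^{1-\nu}=\lambda^{4k+1}\mu^3\rho^{-3\nu}\gtrsim\lambda^{4k+1-63\nu}\ge\lambda^{4k}.
\]
By \eqref{crude}, \eqref{low4} and \eqref{basic}, the integral of $K$ over this region is at most a constant times
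\[
\|\zeta\lambda\mu\rho^{1-\nu}\cF_k\|_{L^2(S_T)}\|\zeta Y\phi\|_{L^2(S_T)}\lesssim\cN\|\zeta B_k\|^2_{L^2_{t,r}}\lesssim\cN^3.
\]

\smallskip
\noindent{\bf Estimate over $\cO$.}
Let $\mathcal R=\{(j,q):n_j+n_q\le n\}$ if $n\ge1$, and let $\mathcal R=\emptyset$ if $n=0$. This set is symmetric. By \eqref{H}, the indices of the two unknowns in any non-null term of the $i$th equation form a pair in $\mathcal R$. Hence \eqref{null1}, \eqref{null2} and \eqref{holder} give
\[
r^2\|P\phi\|_{L^2_\omega}+r^2\|(\pa_\alpha h^{\alpha\beta})\pa_\beta\phi\|_{L^2_\omega}
\lesssim\cB+\sum_{(j,q)\in\mathcal R}\sum_\pm a_j^\pm b^\pm_{q,k}.
\]
For the second term on the left we used \eqref{null2} with the indices of $G_{ij}$ permuted.

Multiply this by $\|rM\phi\|_{L^2_\omega}\le p_+b^+_{i,k}+p_-b^-_{i,k}$. The products with mixed signs satisfy $a_j^\pm b^\pm_{q,k}b^\mp_{i,k}\le\cB B_0$, and $p_\pm\le2\lambda^4$. The terms of $K$ containing $L_\pm h$ are treated by \eqref{null3} and \eqref{holder}, with $q=i$. For the last term of $K$, note that $\rho^{-1}|h||Y\phi|\lesssim|Y_0\pa u||Y\phi|\lesssim\sum_jQ_*(\pa u_j,\phi)$. Altogether,
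\begin{equation}\label{Kouter}
r^2\int_{S^2}K\,d\omega\lesssim\frac{\lambda^4}r\cB B_0
+\sum_{(j,q)\in\mathcal R}\sum_\pm\frac{p_\pm}ra_j^\pm b^\pm_{q,k}b^\pm_{i,k}.
\end{equation}

In $\cO$ we have $r\ge1$ and $\lambda^4\mu^{-3}\le\lambda^5\lesssim\rho^{1/4}\le\rho^{1/2-5\nu}$. Therefore
\[
\frac{\lambda^4}r\cB B_0\lesssim(\mu^2\rho^{-4\nu}\cB)(\mu\rho^{-1/2-\nu}B_0).
\]
By \eqref{basic}, the first term of \eqref{Kouter} contributes the last term in the proposition.

Finally, let $(j,q)\in\mathcal R$, so that $n\ge1$. Put $n''=n_q$ and $n'=n-n''\ge n_j$, and define
\begin{align*}
V^+&=w_{n'',k}b^+_{q,k},&V^-&=w_{n'',k}\rho^{-\kappa_{n'',k}}b^-_{q,k},\\
\tilde V^+&=w_{n,k}b^+_{i,k},&\tilde V^-&=w_{n,k}\rho^{-\kappa_{n,k}}b^-_{i,k}.
\end{align*}
Since $w_{n,k}=m^{n'}w_{n'',k}$ and $\kappa_{n,k}=n'\delta+\kappa_{n'',k}$, we have in $\cO$
\begin{equation}\label{res}
\frac{p_\pm}ra_j^\pm b^\pm_{q,k}b^\pm_{i,k}\lesssim z_\pm^2\,U^\pm_{j,n'}V^\pm\tilde V^\pm.
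\end{equation}
As $n\ge1$, \eqref{norm} gives $\|z_\pm\tilde V^\pm\|_{L^2_{t,r}}\lesssim\cN$.

\noindent\underline{Case 1: $n''\ge1$.} Then also $\|z_\pm V^\pm\|_{L^2_{t,r}}\lesssim\cN$, and we use \eqref{sharp1} for $U^\pm_{j,n'}$.

\noindent\underline{Case 2: $n''=0$.} Then $n'\ge1$. We use $\sup_t\|V^\pm\|_{L^2_r}\lesssim\cN$, together with \eqref{sharp2} for $z_\pm U^\pm_{j,n'}$.

In both cases H\"older's inequality shows that the integral of \eqref{res} over $\cO$ is $O(\cN^3)$. Summing over $i$, $n$, $k$ and $\Gamma$ completes the proof.
\end{proof}

\section{Space-time $L^2$ estimates}

\begin{proposition}\label{prop:bil}
If $\cN\le1$, then $\|\mu^2\rho^{-4\nu}\cB\|_{L^2_{t,r}(r\ge1)}\lesssim\cN^2$.
\end{proposition}

Throughout this section $\cN\le1$ and $\zeta:=\mu\rho^{-2\nu}$. Condition \eqref{H} is not used. We first bound $\zeta A^\pm$ by a square integrable function of $t\pm r$, and then use that function to construct a ghost weight.

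\begin{lemma}\label{lem:profile}
There are functions $\Phi_\pm$ on $\R$ with $\|\Phi_\pm\|_{L^2}+\|\Phi_\pm\|_{L^\infty}\lesssim\cN$ such that
\[
\zeta A^\pm(t,r)\le\Phi_\pm(t\pm r)\qquad(0\le t\le T,\ r\ge1).
\]
\end{lemma}

\begin{proof}
Let $\Phi_\pm(s)$ be the maximum of $\zeta A^\pm$ on the segment
\[
\Sigma_\pm(s)=\{(t,r):t\pm r=s,\ 0\le t\le T,\ r\ge1\},
\]
and let it be zero if the segment is empty. The $L^\infty$ bound follows from \eqref{low1}.

Let $F=rY_\pm\Gamma u_j$ with $|\Gamma|\le2$. By \eqref{sys} and Lemma \ref{lem:comm}, $|\Gamma\Box u_j|\lesssim\cF_0$. Also $\|\Delta_\omega\Gamma u_j\|_{L^2_\omega}\lesssim B_0$. Hence \eqref{transport} and \eqref{low2} give, for $r\ge1$,
\[
\|L_\mp(\zeta F)\|_{L^2_\omega}\lesssim\zeta\rho^{-1+\nu}B_0,\qquad
\|\zeta F\|_{L^4_\omega}\lesssim\|\zeta F\|_{H^1_\omega}\lesssim\zeta B_0.
\]
The field $L_\mp$ is tangent to $\Sigma_\pm(s)$. The endpoint of this segment with the larger $r$ is $e_+(s)=(0,s)$ or $e_-(s)=(T,T-s)$, respectively. Lemma \ref{lem:trace}, applied along the segment, yields
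\[
\Phi_\pm(s)^2\lesssim(\zeta B_0)^2(e_\pm(s))+\int_{\Sigma_\pm(s)}\mu^2\rho^{-1-3\nu}B_0^2\,dt.
\]
We integrate in $s$ and use \eqref{basic} with $k=0$.
\end{proof}

\begin{lemma}\label{lem:ghost}
If $\|\Phi\|_{L^2(\R)}\le1$ and $\|\Phi\|_{L^\infty(\R)}\le1$, then
\[
\|\Phi(t\pm r)\,\zeta\,(B_0^\mp+B_0^0)\|_{L^2_{t,r}(r\ge1)}\lesssim\cN.
\]
\end{lemma}

\begin{proof}
Take $\phi$ and $h$ as in \eqref{choice}, with $\Gamma\in\cZ_0$. We use \eqref{energyid} with
\[
y=\zeta^2\int_{t\pm r}^\infty\Phi(s)^2ds.
\]
Then $0\le y\le\zeta^2$ and $|\pa y|\lesssim\zeta^2$. Moreover,
\begin{align*}
&-(\pa_ty)|\pa\phi|^2+2(\pa_ry)(\pa_t\phi)(\pa_r\phi)\\
&\qquad=\zeta^2\Phi(t\pm r)^2\bigl((L_\mp\phi)^2+r^{-2}|\Omega\phi|^2\bigr)+O(\zeta^2\rho^{-1}|\pa\phi|^2).
\end{align*}
Integrating over $S_T$ and using \eqref{hbound} and \eqref{crude}, we obtain
\begin{align*}
&\iint_{S_T}\zeta^2\Phi(t\pm r)^2\bigl((L_\mp\phi)^2+r^{-2}|\Omega\phi|^2\bigr)dx\,dt\\
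&\qquad\lesssim\sup_{0\le t\le T}\|\zeta\pa\phi(t)\|_{L^2}^2+\iint_{S_T}\zeta^2\bigl(\rho^{-1+\nu}|\pa\phi|^2+\cF_0|\pa\phi|\bigr)dx\,dt.
\end{align*}
Put $\zeta_1=\mu\rho^{-1/2-\nu}$. Then $\zeta^2\rho^{-1+\nu}\le\zeta_1^2$ and $\zeta^2\le\zeta_1^2\lambda\mu\rho^{1-\nu}$. By \eqref{basic}, and by \eqref{low4} with the weight $\zeta_1$, the right-hand side is $O(\cN^2)$.

Since $|Y_\mp\phi|+|Y_0\phi|\lesssim|L_\mp\phi|+r^{-1}|\Omega\phi|+r^{-1}|\phi|$, only the contribution of $\phi/r$ remains. By \eqref{low1} it is
\[
\int_1^\infty\!\!\int_0^T\zeta^2\Phi(t\pm r)^2\|\phi\|^2_{L^2_\omega}\,dt\,dr
\lesssim\cN^2\int_1^\infty\rho^{-1-2\nu}dr\lesssim\cN^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bil}]
We may assume $\cN>0$. By Lemma \ref{lem:profile} and \eqref{low1}, for $r\ge1$,
\[
\zeta^2\cB\lesssim\cN\mu\rho^{-1/2-3\nu}B_0+\sum_\pm\Phi_\pm(t\pm r)\,\zeta\,(B_0^\mp+B_0^0).
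\]
Apply \eqref{basic} to the first term, and Lemma \ref{lem:ghost} with $\Phi=\Phi_\pm/(C\cN)$ to the others.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Propositions \ref{prop:energy} and \ref{prop:bil} show that
\begin{equation}\label{apriori}
\cN_T^2\le C(I^2+\cN_T^3)\qquad\text{whenever }\cN_T\le1.
\end{equation}
Write $D=D_{\ell^2}(f,g)$. We first suppose that $f,g\in C_0^\infty(\R^3)$.

For a small constant $c_*>0$, the system \eqref{sys} is a quasi-linear symmetric hyperbolic system for $\pa u$ in the range $|\pa u|<c_*$. By the Sobolev embedding, $|\nabla f|+|g|\lesssim D$. For small $D$, the local theory \cite[Theorems 2.1 and 2.2]{Majda} gives a smooth solution on a maximal interval $[0,T_*)$. If $T_*<\infty$, then either $\|\pa^2u(t)\|_{L^\infty}$ is unbounded or $\sup|\pa u|=c_*$. By finite propagation speed, $u$ vanishes for large $r$ on each $S_T$ with $T<T_*$.

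\begin{lemma}\label{lem:data}
If $D$ is sufficiently small, then $\cN_0\lesssim I\lesssim D$.
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{hardy0}. For $\Gamma\in\cZ_k$, the operator $\pa_\alpha\Gamma$ is a linear combination of operators
\[
\pa_t^j\pa_x^a\Omega^b,\qquad j+|a|+|b|\le4,\quad j+|a|\ge1+k.
\]
If $j\ge2$, substitute $\pa_t^2=\Delta+\Box$. This produces operators of the same kind with a smaller $j$, and a term $\Gamma'\Box$ with $|\Gamma'|\le2$. The operators with $j\le1$ contribute $O(D)$ to $I$. For $k=0$ this is clear, and for $k=1$ it follows from
\[
\lambda(0,r)^2|\nabla v|\lesssim\ell(r)^2|\pa_rv|+|\bar Zv|.
\]
At $t=0$ we have $\mu=1$ and $\lambda\lesssim\rho^{1-2\nu}$. Thus \eqref{low4}, with $T=0$ and $\zeta=\rho^{-\nu}$, gives
\[
\|\lambda^2\Gamma'\Box u(0)\|_{L^2}\lesssim\|\lambda\rho^{1-2\nu}\cF_0(0)\|_{L^2}\lesssim\cN_0^2.
\]
We conclude that $I\le C(D+I^2)$.

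The same inequality holds for the data $(sf,sg)$ with $0\le s\le1$. The corresponding quantity $I(s)$ is continuous in $s$, since the time derivatives at $t=0$ are computed from the equation, and $I(0)=0$. Hence $I\le2CD$ if $D$ is small.
\end{proof}

The function $T\mapsto\cN_T$ is continuous on $[0,T_*)$. For small $\varepsilon$, Lemma \ref{lem:data}, \eqref{apriori} and the continuity argument give
\begin{equation}\label{global}
\cN_T\le CD\qquad(0\le T<T_*).
\end{equation}
By \eqref{low3}, $|\pa u|+|\pa^2u|\lesssim D$, and so $T_*=\infty$.

We turn to \eqref{mainest}. The $L^\infty$ bound follows from \eqref{low3}. The energy bound for $n_i=0$ is the part of \eqref{global} with $n=k=0$. For the other components, take $\phi=\Gamma u_i$ with $\Gamma\in\cZ_0$, and use \eqref{energyid} with $y=1$. Apply \eqref{crude}, and \eqref{low4} with $\zeta=\mu\rho^{(\nu-1)/2}$. Since $\zeta^2\lambda\mu\rho^{1-\nu}=\lambda\mu^3\ge1$, we get
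\[
\|\pa\phi(T)\|_{L^2}^2\lesssim I^2+\iint_{S_T}\cF_0|\pa\phi|\,dx\,dt
\lesssim D^2+D\|\mu\rho^{(\nu-1)/2}B_0\|^2_{L^2_{t,r}}.
\]
Distinguishing $\rho\le1+T$ from $\rho\ge1+T$, we see that
\[
\rho^{\nu-1}\le(1+T)^{3\nu}\bigl(\rho^{-1-2\nu}+(1+T)^{-1}\rho^{-2\nu}\bigr).
\]
Now \eqref{basic} gives $\|\pa\phi(T)\|^2_{L^2}\lesssim D^2(1+T)^{3\nu}$. This proves \eqref{mainest} for smooth, compactly supported data.

\smallskip
\noindent{\bf General data.}
Let $f\in L^6$ and $D<\infty$. Then $f/r\in L^2$ by the Hardy inequality. Multiply the data by $\chi(x/R)$, where $\chi\in C_0^\infty$ is radial and equals $1$ near the origin. We have $\ell(r)^2\lesssim\rho$ and $|\Omega v|\lesssim r|\nabla v|$. Hence each term of \eqref{DW} in which a derivative falls on the cut-off is pointwise bounded by a constant times
\[
r^{-1}|f|+\sum_{|a|\le3}|\bar Z^a(\nabla f,g)|,
\]
and it is supported where $r\gtrsim R$. The truncated data therefore converge to $(f,g)$ in $D_{\ell^2}$ as $R\to\infty$. On data supported in a fixed ball, $D_{\ell^2}$ is bounded by the $H^4\times H^3$ norm. After mollification we obtain $C_0^\infty$ data $(f^{(p)},g^{(p)})$ converging to $(f,g)$ in $D_{\ell^2}$, with $f^{(p)}\to f$ in $L^6$.

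After halving $\varepsilon$, the corresponding solutions $u^{(p)}$ are global and satisfy \eqref{mainest} for large $p$. For any two $C^2$ solutions $u,\tilde u$, with $P$ defined from $u$ by \eqref{choice},
\begin{equation}\label{diff}
|P(u_i-\tilde u_i)|\lesssim(|\pa u|+|\pa\tilde u|+|\pa^2\tilde u|)\,|\pa(u-\tilde u)|.
\end{equation}
By the energy inequality and Gronwall's lemma, $\pa u^{(p)}$ is a Cauchy sequence in $C([0,T];L^2)$ for every $T$. It is bounded in $C([0,T];H^3)$, so it converges in $C([0,T];H^{11/4})$. By the Sobolev embedding, $u^{(p)}$, $\pa u^{(p)}$ and $\nabla\pa u^{(p)}$ converge uniformly on $S_T$. By the equation, so does $\pa_t^2u^{(p)}$.

The limit $u$ is a global $C^2$ solution with data $(f,g)$, and it inherits \eqref{mainest} by weak compactness. Let $\tilde u$ be another $C^2$ solution with these data. Since $h$ is small, \eqref{diff} and the energy inequality on backward cones of speed $2$ show that $\tilde u=u$. This completes the proof. \qed

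\begin{remark}
If all the $G_{ij}$ and $H_{ijq}$ are null, the same proof works with $W=0$. Take $n_i=0$, replace $\lambda$ and $m$ by $1$, and delete the term with the factor $n$ from \eqref{norm}. The sum over $\mathcal R$ in \eqref{Kouter} is then absent, and Proposition \ref{prop:sharp} is not needed. For the scalar equation without semi-linear terms, an unweighted result requiring less regularity is due to Zhang and Zhou \cite{ZZ}.
\end{remark}

\section{Proof of Theorem \ref{thm:blow}}

Fix $\chi\in C_0^\infty((0,3))$ with $\chi\ge0$ and $\chi=1$ on $[1,2]$, and extend it by zero to $\R$. Let $\varepsilon>0$. Since $\ell(2R)\le2\ell(R)$, the hypothesis provides arbitrarily large $R$ with $W(2R)\le\varepsilon^2\ell(R)^2$. For such an $R$, put
\[
d=\varepsilon^2\ell(R)^2,\qquad\eta=\frac8{\ell(R)},\qquad\Theta(s)=\eta\,\chi\Bigl(\frac{s-R}d\Bigr).
\]
We may assume $1\le d\le R/3$. The data are
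\[
f_1=f_2=0,\qquad g_1=g_2=\Theta(r)/r.
\]
Since $g$ is radial, $\bar Z^ag$ is a linear combination of the $\pa_x^bg$ with $|b|\le|a|$. We have $|\pa_x^bg|\lesssim\eta R^{-1}d^{-|b|}$, and the support of $g$ has volume $O(R^2d)$. Thus
\begin{equation}\label{small}
D_W(0,g)\le C\bigl(\eta d^{1/2}+W(2R)\eta d^{-1/2}\bigr)\le16C\varepsilon,
\end{equation}
where $C$ depends only on $\chi$.

Suppose that \eqref{model} has a $C^2$ solution on $[0,R]\times\R^3$ with these data. D'Alembert's formula gives
\begin{equation}\label{u1}
\pa_tu_1=\frac{\Theta(r+t)+\Theta(r-t)}{2r}\ge0\qquad(0\le t\le R).
\end{equation}
We use Nirenberg's substitution $\phi=1-e^{-u_2}$ (see \cite{Kl}). Then $\phi<1$, and
\[
\Box\phi=(\pa_tu_1)\pa_t\phi,\qquad\phi(0)=0,\quad\pa_t\phi(0)=\Theta(r)/r.
\]
This is a linear equation with a smooth radial coefficient. By uniqueness and finite propagation speed, $\phi$ is smooth and radial, and it vanishes for $r\le R-t$.

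The functions $v_\pm=L_\pm(r\phi)$, extended by zero to $r<0$, solve
\begin{equation}\label{char}
L_\mp v_\pm=\tfrac12(\pa_tu_1)(v_++v_-),\qquad v_\pm(0,r)=\Theta(r)\ge0,
\end{equation}
on $[0,R]\times\R$. The coefficient, also extended by zero, is bounded and nonnegative. Picard iteration along the characteristics therefore shows that $v_\pm\ge0$. In particular $\pa_t\phi=(v_++v_-)/(2r)\ge0$.

On a line $t+r=s$ with $R+d\le s\le R+2d$, \eqref{u1} and \eqref{char} give $L_-v_+\ge\eta v_+/(4r)$. Since $v_+(0,s)=\eta$, it follows that
\[
v_+(t,r)\ge\eta(s/r)^{\eta/4}\ge\eta(R/r)^{\eta/4}
\]
on this line, for $0\le t\le R$. Each point $(t,2d)$ with $R-d\le t\le R$ lies on such a line. Hence
\[
\phi(R,2d)\ge\int_{R-d}^R\frac{v_+(t,2d)}{4d}\,dt
\ge\frac\eta4\Bigl(\frac R{2d}\Bigr)^{\eta/4}
=\frac2{\ell(R)}\exp\Bigl(\frac{2\log(R/2d)}{\ell(R)}\Bigr).
\]
As $R\to\infty$, the exponent is $(2+o(1))\log\log R$, while $\ell(R)=o(\log R)$. The right-hand side therefore tends to infinity, which contradicts $\phi<1$ when $R$ is large. Since $\varepsilon$ in \eqref{small} is arbitrary, the theorem follows. \qed

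\end{document}
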